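# Size estimates for nanoplates via a first-order ∂̄-system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morassi, Rosset, Sincich and Vessella bounded the area of an inclusion in a strain-gradient nanoplate, from above and below, by the work of one boundary load. We give a short, self-contained proof of all three of their estimates. The main observation is that seven complex derivatives of the displacement form a vector $U$ with $|\bar\partial U|\le M|U|$. This reduces the required unique continuation to counting the zeros of a holomorphic function. The proof uses no Carleman estimates, doubling inequalities, Muckenhoupt weights or regularity up to the boundary. It also lowers the boundary regularity needed for the upper bounds from $C^{3,1}$ to $C^{2,1}$.

## 1. The theorem

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded domain with $|\Omega|\le M_1$. We assume that $\partial\Omega$ is of class $C^{2,1}$ with constants $1,M_0$. This means that, in suitable Cartesian coordinates centred at any boundary point, the part of $\Omega$ in $(-1,1)\times(-2M_0,2M_0)$ is the region above the graph of a function $\psi$ with $\psi(0)=\psi'(0)=0$ and $\|\psi\|_{C^{2,1}}\le M_0$. Put
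$$\Omega_d=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>d\},\qquad Jv=(\nabla^2v,\nabla^3v).$$

**Materials.** The reference material is $\mathbb K=\mathbb A\oplus\mathbb Q$, where $\mathbb A(x)$ and $\mathbb Q(x)$ are self-adjoint operators on symmetric tensors of order two and three. We assume
$$\mathbb K\ge\xi I,\quad \xi>0,\qquad \|\mathbb A\|_{C^{1,1}(\overline\Omega)}+\|\mathbb Q\|_{C^{2,1}(\overline\Omega)}\le M_2 .$$
We call $\mathbb K$ *isotropic* if there are functions $\kappa_i(x)$ such that, for every real $v$,
$$\mathbb KJv\cdot Jv=\kappa_1|\nabla^2v|^2+\kappa_2(\Delta v)^2+\kappa_3|\nabla^3v|^2+\kappa_4|\nabla\Delta v|^2. \tag{1}$$

The inclusion is a measurable set $D\subset\Omega$. Its material $\widetilde{\mathbb K}$ is measurable and self-adjoint. For some $\eta,\delta>0$, one of the following holds almost everywhere:
$$(+)\quad(1+\eta)\mathbb K\le\widetilde{\mathbb K}\le\delta\,\mathbb K,\qquad\qquad(-)\quad\delta\,\mathbb K\le\widetilde{\mathbb K}\le(1-\eta)\mathbb K .$$
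The energy forms without and with the inclusion are
$$a(v,w)=\int_\Omega\mathbb KJv\cdot Jw,\qquad a_D(v,w)=a(v,w)+\int_D(\widetilde{\mathbb K}-\mathbb K)Jv\cdot Jw .$$

**Load.** The load $g=(g_0,g_1,g_2)\ne0$ consists of the shear force, the bending moment and the high-order bending moment. Set
$$L(v)=-\sum_{j=0}^2\langle g_j,\partial_n^jv\rangle_{\partial\Omega},\qquad \|g\|_s=\sum_{j=0}^2\|g_j\|_{H^{s+j-5/2}(\partial\Omega)}.$$
We assume that $\|g\|_0<\infty$ and that $L$ vanishes on affine functions. By the Poincaré inequality and Lax–Milgram, there are $u,u_D\in H^3(\Omega)$, unique up to affine functions, with
$$a(u,v)=L(v)=a_D(u_D,v)\qquad\text{for all }v\in H^3(\Omega).$$
The two works are $W_0=L(u)>0$ and $W=L(u_D)>0$.

**Theorem.** *We have $W\le W_0$ in case $(+)$ and $W\ge W_0$ in case $(-)$.*

**(a)** *If $\operatorname{dist}(D,\partial\Omega)\ge d_0>0$, then*
$$|D|\ge c\,\frac{|W-W_0|}{\min(W,W_0)}.$$

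*Suppose in addition that $\mathbb K$ is isotropic and $\|g\|_1\le F\|g\|_0$.*

**(b)** *If $D$ contains a disc of radius $h>0$, then*
$$|D|\le C\,\frac{|W-W_0|}{W_0}.$$

**(c)** *If $\operatorname{dist}(D,\partial\Omega)\ge d_0>0$, then*
$$|D|\le C\left(\frac{|W-W_0|}{W_0}\right)^{1/p}.$$

*The constants $c,C>0$ and $p>1$ depend only on $M_0,M_1,M_2,\xi,\delta$, together with $d_0$ in (a), with $\eta,F,h$ in (b), and with $\eta,F,d_0$ in (c).*

Parts (a), (b) and (c) contain Theorems 3.4, 3.5 and 3.6 of [1], with the same dependence of the constants. The translation is as follows.

- The length scale $r_0$ of [1] is made equal to $1$ by a dilation, with $\mathbb A,\mathbb Q$ divided by $r_0^3,r_0^5$. This preserves $W/W_0$ and $F$, and replaces $|D|$ by $|D|/r_0^2$.
- Our $\mathbb A$ is $\mathbb P+\mathbb P^h$, and $\xi$ is the smaller of the two strong convexity bounds.
- Our $\eta$ is $\min(\eta,\overline\eta)$. Our $\delta$ is $\max(\delta,\overline\delta)$ in case $(+)$ and $\min(\delta,\overline\delta)$ in case $(-)$.
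- The isotropic tensors of [1] satisfy (1) with
$$\kappa_1=B(1-\nu)+5a_1+2a_2,\quad \kappa_2=B\nu+a_0-a_1-a_2,\quad\kappa_3=5b_1,\quad\kappa_4=b_0-3b_1.$$
- The fatness condition of [1] is $|\{x\in D:\operatorname{dist}(x,\partial D)>h\}|\ge|D|/2$. It implies that $D$ contains a disc of radius $h$, except in the trivial case $|D|=0$.

## 2. Previous work and what is new

Size estimates of this kind go back to Kang–Seo–Sheen [5] and Alessandrini–Rosset [6]. Alessandrini–Rosset–Seo [7] treated general measurable inclusions using $A_p$ weights. Classical plates were treated in [8].

For nanoplates, the only proof I know is that of Morassi, Rosset, Sincich and Vessella. Their companion paper [2] proves global $H^4$ regularity, a Carleman estimate for $\Delta^3$ with singular weight, and a doubling inequality. From these, [1] derives doubling and three-spheres inequalities for the Hessian, propagation of smallness, and a reverse Hölder inequality. The Coifman–Fefferman theorem then gives the $A_p$ property. The later papers [3, 4] rely on the same unique continuation estimates.

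The present proof replaces that machinery with three short arguments.

1. **The sixth-order equation implies a first-order inequality $|\bar\partial U|\le M|U|$** (Lemma 4). This is the main new point. In [2] the equation is replaced by $|\Delta^3u|\le M(|\nabla\Delta^2u|+\sum_{k\le4}|\nabla^ku|)$. That discards the fact that $\partial^4u$ and $\bar\partial^4u$ do not occur in it, which is what closes our system.
2. **One integration by parts passes from $U$ back to the energy on any measurable set** (Lemma 6). No theory of weights is needed.
3. **The identity $W_0=L(u)$ rules out concentration at the boundary** (Lemma 3). No global $H^4$ estimate is needed, so (b) and (c) hold for $C^{2,1}$ domains, where [1] requires $C^{3,1}$.

The supporting devices are classical, and we prove what we need of them. Lemma 1 is the energy comparison of [5, 6, 1] in variational form. The bound on the load and the removal of a boundary layer in Lemma 3 follow [1], as does the use of chains of discs. Lemma 5 combines the similarity principle of Carleman, Bers and Vekua ([9]; see [10] for systems) with a Cartan-type minimum modulus argument [13]. First-order systems have been used for planar unique continuation in other problems, for example in [11, 12]. Testing with a bounded function of the unknown, as in Lemma 6, is familiar from equations with $L^1$ data [14].

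We make no attempt to optimise $p$.

## 3. Preliminaries

Besides elementary complex analysis, we use the following textbook facts. Their constants on $\Omega$ depend only on $M_0$ and $M_1$.

- **Poincaré and Sobolev.** If $v$ and $\nabla v$ have mean zero, then $\|v\|_{H^2(\Omega)}\le C\|\nabla^2v\|_{L^2(\Omega)}$. Also $H^1(\Omega)\subset L^4(\Omega)$, and $H^2\subset L^\infty$ on a disc.
- **Traces** [15, §1.5.1]. For $m=2,3$, the map $v\mapsto(\partial_n^jv)_{j<m}$ is bounded from $H^m(\Omega)$ to $\prod_{j<m}H^{m-j-1/2}(\partial\Omega)$ and has a bounded right inverse. Also $\|f\|_{L^2(\partial\Omega)}^2\le C\|f\|_{L^2(\Omega)}\|f\|_{H^1(\Omega)}$.
- **Boundary collar.** We have $|\Omega\setminus\Omega_d|\le Cd$, and there is $d_*>0$ such that $\Omega_d$ is connected for $d\le d_*$.

The theorem is invariant under multiplying $g$ by a nonzero constant. We therefore assume $W_0=1$, and choose $u$ so that $u$ and $\nabla u$ have mean zero. Then $\|u\|_{H^3(\Omega)}\le C$. For measurable $E\subset\Omega$ write
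$$\mathcal E(E)=\int_E\mathbb KJu\cdot Ju .$$
Constants may always depend on $M_0,M_1,M_2,\xi$. Further dependence is indicated.

**Lemma 1 (work gap).** *The sign of $W-W_0$ is as stated in the theorem, $W\ge\min(1,1/\delta)$, and*
$$\frac{\eta}{1+\eta}\,\mathcal E(D)\le|W-W_0|\le\max(\delta,1/\delta)\,\mathcal E(D).$$

*Proof.* We have $W=\max_v\{2L(v)-a_D(v,v)\}$ and $L(v)=a(u,v)$. Hence
$$W_0-W=\min_v\Big\{a(v-u,v-u)+\int_D(\widetilde{\mathbb K}-\mathbb K)Jv\cdot Jv\Big\}.$$
Suppose $s\mathbb K\le\widetilde{\mathbb K}\le S\mathbb K$ with $s>0$. For an upper bound, take $v=u$. For a lower bound, discard the integral over $\Omega\setminus D$. On $D$, use the following identity in the norm defined by $\mathbb K(x)$, with $X=Jv$ and $Y=Ju$:
$$|X-Y|^2+(s-1)|X|^2=s|X-Y/s|^2+(1-1/s)|Y|^2 .$$
The result is
$$(1-1/s)\,\mathcal E(D)\le W_0-W\le(S-1)\,\mathcal E(D).$$
Now take $(s,S)=(1+\eta,\delta)$ in case $(+)$ and $(s,S)=(\delta,1-\eta)$ in case $(-)$.

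In case $(-)$ this also gives $W\ge1$. In case $(+)$, taking $v=u/\delta$ in the maximum gives $W\ge1/\delta$. ∎

The next lemma is standard interior regularity. It does not require isotropy.

**Lemma 2.** *For every $d>0$,*
$$\|u\|_{H^6(\Omega_d)}+\sum_{k\le4}\|\nabla^ku\|_{L^\infty(\Omega_d)}\le C(d).$$

*Proof.* Put $\mathcal Lv=\operatorname{div}^3(\mathbb Q\nabla^3v)$, so that $\mathcal Lu=\operatorname{div}^2(\mathbb A\nabla^2u)$. Suppose we have local $H^{3+m}$ bounds for $u$, where $m\in\{0,1,2\}$. If $P$ is a partial derivative of order $m$, then
$$\mathcal LPu=\operatorname{div}^2P(\mathbb A\nabla^2u)-\operatorname{div}^3\big([P,\mathbb Q]\nabla^3u\big).$$
By Leibniz' rule, $P(\mathbb A\nabla^2u)$ is locally bounded in $L^2$, and $[P,\mathbb Q]\nabla^3u$ is locally bounded in $H^1$. For a cutoff $\zeta\in C_c^\infty(\Omega)$, the commutator $[\mathcal L,\zeta]$ maps $H^3_{\rm loc}$ to $H^{-2}$. So $v=\zeta Pu$ satisfies $\|v\|_{H^3}+\|\mathcal Lv\|_{H^{-2}}\le C$.

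Let $\tau_s$ be a difference quotient with small step $s$, and test $\mathcal Lv$ against $\tau_{-s}\tau_sv$. Since $\mathbb Q$ is Lipschitz,
$$\xi\|\nabla^3\tau_sv\|_{L^2}^2\le C\|\tau_sv\|_{H^3}\le C\big(1+\|\nabla^3\tau_sv\|_{L^2}\big).$$
Thus $\|v\|_{H^4}\le C$, which gives local $H^{4+m}$ bounds for $u$. Three such steps give the $H^6$ bound. Sobolev embedding on discs gives the rest. ∎

**Lemma 3 (no concentration at the boundary).** *If $\|g\|_1\le F\|g\|_0$, there are $c,d_1>0$, depending on $F$, such that*
$$\int_{\Omega_{d_1}}|\nabla^2u|\ge c .$$

*Proof.* We have $|L(v)|=|a(u,v)|\le C\|v\|_{H^3}$. The right inverse of the trace map therefore gives $\|g\|_0\le C$, and so $\|g\|_1\le CF$.

Put $X=\|\nabla^2u\|_{L^2(\Omega)}\le C$. Pair $g_0$ and $g_1$ with the traces of $u\in H^2(\Omega)$, and pair $g_2$ with $\partial_n^2u$ in $L^2(\partial\Omega)$. This gives
$$1=L(u)\le CF\big(\|u\|_{H^2(\Omega)}+\|\nabla^2u\|_{L^2(\partial\Omega)}\big)\le CF\,(X+X^{1/2}).$$
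Hence $X\ge c(F)$. By the Hölder and Sobolev inequalities,
$$X^3\le\|\nabla^2u\|_{L^4(\Omega)}^2\int_\Omega|\nabla^2u|\le C\int_\Omega|\nabla^2u| .$$
The layer $\Omega\setminus\Omega_d$ contributes at most $|\Omega\setminus\Omega_d|^{1/2}X\le Cd^{1/2}$ to the last integral. Choose $d=d_1$ small. ∎

## 4. The first-order system

In this section $\mathbb K$ is isotropic. Let
$$\partial=\tfrac12(\partial_1-i\partial_2),\qquad\bar\partial=\tfrac12(\partial_1+i\partial_2),\qquad v_{jk}=\partial^j\bar\partial^kv .$$
For real $v$ we have $v_{kj}=\overline{v_{jk}}$. Define
$$U=(u_{20},\,u_{11},\,u_{30},\,u_{21},\,u_{31},\,u_{22},\,u_{32}).$$
Then $|\nabla^2u|\le C|U|$, and $\|U\|_{H^1(\Omega_d)}\le C(d)$ by Lemma 2.

**Lemma 4.** *There is $M=M(\xi,M_2)\ge1$ such that $|\bar\partial U|\le M|U|$ almost everywhere in $\Omega$.*

*Proof.* We have
$$\bar\partial U=(u_{21},\,\overline{u_{21}},\,u_{31},\,u_{22},\,u_{32},\,\overline{u_{32}},\,u_{33}),$$
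so only $u_{33}$ needs to be estimated.

The change from $(\partial_1,\partial_2)$ to $\sqrt2(\partial,\bar\partial)$ is unitary, so $|\nabla^mv|^2=2^m\sum_{j+k=m}\binom mj|v_{jk}|^2$. Also $\Delta=4\partial\bar\partial$. Thus (1) takes the diagonal form
$$\mathbb KJv\cdot Jv=\sum_{2\le j+k\le3}c_{jk}|v_{jk}|^2,$$
where $c_{jk}=c_{kj}$ and
$$c_{20}=4\kappa_1,\quad c_{11}=8\kappa_1+16\kappa_2,\quad c_{30}=8\kappa_3,\quad c_{21}=24\kappa_3+32\kappa_4 .$$

The four quadratic forms in (1) are linearly independent. Hence $\kappa_1,\kappa_2$ are fixed linear combinations of entries of $\mathbb A$, and $\kappa_3,\kappa_4$ of entries of $\mathbb Q$. In particular, the derivatives of $c_{jk}$ up to order $j+k$ are bounded by $CM_2$. Evaluating $\mathbb Q$ on $e_1\otimes e_1\otimes e_1$ gives $\kappa_3+\kappa_4\ge\xi$.

By polarisation, $a(u,\varphi)=\int\sum c_{jk}u_{jk}\varphi_{kj}$ for real $\varphi$. This vanishes for $\varphi\in C_c^\infty(\Omega)$, so
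$$\sum_{2\le j+k\le3}(-1)^{j+k}\,\partial^k\bar\partial^j\big(c_{jk}\,\partial^j\bar\partial^ku\big)=0 .$$

Each summand contains at most three $\partial$'s and at most three $\bar\partial$'s. Since $u\in H^6_{\rm loc}$, we may expand by Leibniz' rule. We obtain a linear relation, with bounded coefficients, among the $u_{\alpha\beta}$ with $\alpha,\beta\le3$ and $\alpha+\beta\ge2$. Apart from $u_{33}$, these are exactly the components of $U$ and their conjugates. The coefficient of $u_{33}$ is
$$-\sum_{j+k=3}c_{jk}=-64(\kappa_3+\kappa_4).$$
Therefore $|u_{33}|\le CM_2\xi^{-1}|U|$. ∎

In the next lemma the discs $B_r$, $B_{3r}$ and $B_{18r}$ are concentric.

**Lemma 5.** *Suppose that $B_{18r}\Subset\Omega$, that $216Mr\le1$, and that*
$$\int_{B_{18r}}|U|\le\Lambda,\qquad\int_{B_r}|U|\ge m>0 .$$
*There are $c>0$ and $q>1$, depending only on $r,\Lambda,m$, such that*
$$\int_E|U|\ge c\,|E|^q\qquad\text{for every measurable }E\subset B_{3r}.$$

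*Proof. Step 1: reduction to a holomorphic function.* Define the matrix $A=(\bar\partial U)U^*/|U|^2$, with $A=0$ where $U=0$. By Lemma 4, $\bar\partial U=AU$ and the operator norm of $A$ is at most $M$.

The Cauchy transform
$$Tf(z)=\frac1\pi\int_{B_{18r}}\frac{f(w)}{z-w}\,d^2w$$
satisfies $\bar\partial Tf=f$ and $\|Tf\|_\infty\le72r\|f\|_\infty$ on $B_{18r}$. So $G\mapsto T(GA)$ has norm at most $1/3$ on bounded matrix functions. A Neumann series solves $G=I-T(GA)$, and the solution satisfies
$$\|G-I\|_\infty\le\tfrac12,\qquad\bar\partial G=-GA.$$

It follows that $\bar\partial(GU)=-GAU+GAU=0$. The product rule is justified by approximating $U$ in $H^1$ by smooth functions. By Weyl's lemma, $\Phi=GU$ is holomorphic, and
$$\tfrac12|U|\le|\Phi|\le\tfrac32|U|\quad\text{a.e.}$$

The mean value property gives $|\Phi|\le K:=3\Lambda/(2\pi r^2)$ on $B_{17r}$. The lower bound on $\int_{B_r}|U|$ gives a point $z_0\in B_r$ at which one of the seven components satisfies $|\Phi_i(z_0)|\ge m/(6\pi r^2)$. Put
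$$f(z)=K^{-1}\Phi_i(z_0+16rz),\qquad E'=\frac{E-z_0}{16r},\qquad\theta=\frac m{9\Lambda}\le\frac19 .$$
Then $f$ is holomorphic near the closed unit disc, $|f|\le1$ on that disc, $|f(0)|\ge\theta$, and $E'\subset\{|z|<1/4\}$. It suffices to prove $\int_{E'}|f|\ge c|E'|^q$.

*Step 2: removing the zeros.* Let $z_1,\dots,z_k$ be the zeros of $f$ in $|z|<1/2$, with multiplicity. Jensen's formula gives $k\le N:=\log_2(1/\theta)$. Write
$$f(z)=\phi(z)\prod_{j=1}^k2(z-z_j).$$
Then $|\phi(0)|\ge\theta$. Also $|\phi|\le1$ on the unit circle, and hence inside it. So $-\log|\phi|$ is nonnegative and harmonic in $|z|<1/2$. Harnack's inequality gives $|\phi|\ge\theta^3$ in $|z|<1/4$.

Define $\rho<1$ by $N\pi\rho^2=|E'|/2$. The discs $|z-z_j|<\rho$ cover at most half of $E'$. On the rest of $E'$ we have $|f|\ge\theta^3\rho^N$. Hence
$$\int_{E'}|f|\ge\tfrac12|E'|\,\theta^3\rho^N=c\,|E'|^{1+N/2}.\qquad∎$$

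The vector $U$ contains derivatives of orders four and five, which do not appear in the energy. The last lemma controls them.

**Lemma 6.** *For every measurable $E\subset\Omega_d$,*
$$\int_E|U|\le C(d)\,\mathcal E(E)^{1/32}.$$

*Proof.* Let $f$ be a real partial derivative of $u$ of order three or four. By Lemma 2, its $H^2$ and $L^\infty$ norms on $\Omega_{d/2}$ are at most $C(d)$. Choose $\zeta\in C_c^\infty(\Omega_{d/2})$ with $0\le\zeta\le1$, $\zeta=1$ on $\Omega_d$ and $|\nabla\zeta|\le C/d$. For every $\varepsilon>0$, integration by parts gives
$$\int\zeta\,\frac{\varepsilon|\nabla f|^2}{\varepsilon^2+f^2}=-\int\arctan(f/\varepsilon)\,\operatorname{div}(\zeta\nabla f)\le C,$$
with $C$ independent of $\varepsilon$. By Cauchy–Schwarz and the boundedness of $f$,
$$\Big(\int_E|\nabla f|\Big)^2\le C\int_E\frac{\varepsilon^2+f^2}{\varepsilon}\le C\Big(\varepsilon+\frac1\varepsilon\int_E|f|\Big).$$
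Taking the infimum over $\varepsilon$ yields
$$\int_E|\nabla f|\le C\Big(\int_E|f|\Big)^{1/4}.$$

Put $Y=\int_E|Ju|$, so that $Y\le C\mathcal E(E)^{1/2}\le C$. Apply the last inequality to the third derivatives of $u$, and then to the fourth. We obtain
$$\int_E|U|\le C\big(Y+Y^{1/4}+Y^{1/16}\big)\le C\,\mathcal E(E)^{1/32}.\qquad∎$$

## 5. Proof of the theorem

Recall that $W_0=1$. The statement about signs is part of Lemma 1.

**Part (a).** By Lemmas 1 and 2,
$$\frac{|W-W_0|}{\min(W,W_0)}\le C(\delta)\,\mathcal E(D)\le C(\delta,d_0)\,|D|.$$

**A lower bound for the energy.** Now assume isotropy and $\|g\|_1\le F\|g\|_0$. We claim that for every $d>0$ there are $c>0$ and $p>1$, depending on $d$ and $F$, such that
$$\mathcal E(E)\ge c\,|E|^p\qquad\text{for every measurable }E\subset\Omega_d. \tag{2}$$

We may decrease $d$, so assume $d\le\min(d_*,d_1)$. Then $\Omega_d$ is connected, and Lemmas 3 and 2 give constants $c,\Lambda>0$ with
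$$\int_{\Omega_d}|U|\ge c,\qquad\int_{\Omega_{d/2}}|U|\le\Lambda .$$

Let $r=\min\{d/36,\,1/(216M)\}$, and let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega_d$. It has at most $\ell=4M_1/(\pi r^2)$ points. The discs $B_r(x_i)$ cover $\Omega_d$, and $B_{18r}(x_i)\subset\Omega_{d/2}$. For at least one $i$ we have $\int_{B_r(x_i)}|U|\ge c/\ell$.

If $B_r(x_j)$ meets $B_r(x_i)$, then $B_r(x_j)\subset B_{3r}(x_i)$. Lemma 5 therefore turns a positive lower bound for $\int_{B_r(x_i)}|U|$ into one for $\int_{B_r(x_j)}|U|$. Since $\Omega_d$ is connected, every disc is reached in at most $\ell$ such steps. Thus there is $m=m(d,F)>0$ with
$$\int_{B_r(x_i)}|U|\ge m\qquad\text{for all }i.$$

Given $E\subset\Omega_d$, choose $i$ with $|E\cap B_r(x_i)|\ge|E|/\ell$. Lemmas 5 and 6 give
$$c\,(|E|/\ell)^q\le\int_E|U|\le C\,\mathcal E(E)^{1/32}.$$
This proves (2) with $p=32q$.

**Part (c).** Apply (2) to $D\subset\Omega_{d_0/2}$ and use Lemma 1:
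$$|D|^p\le C\,\mathcal E(D)\le C\,|W-W_0|.$$

**Part (b).** If $B_h(x)\subset D$, then $B_{h/2}(x)\subset\Omega_{h/2}$. So (2) gives $\mathcal E(D)\ge\mathcal E(B_{h/2}(x))\ge c(h,F)$. By Lemma 1,
$$|D|\le M_1\le C\,\mathcal E(D)\le C\,|W-W_0|.\qquad∎$$
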